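\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lb}{\overline{\ell}}

\begin{document}
\title[Vertical cohomology and crepant resolutions]{The vertical cohomology of an elliptic Calabi--Yau fourfold depends on the crepant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice spanned by products of divisors in the middle cohomology of an elliptic Calabi--Yau fourfold. Jefferson, Taylor, and Turner conjectured that this lattice is the same for all crepant resolutions of a given Weierstrass model. We disprove the conjecture: there is a Weierstrass fourfold over $\BP^3$ whose crepant resolutions give lattices of every rank from $19$ to $68$, and two such lattices of equal rank need not be rationally isometric. In the positive direction, we show that adjoining the classes of the matter surfaces produces a lattice which is shared by all flat crepant resolutions of any Weierstrass fourfold.

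The proofs combine correspondences between resolutions, the relative minimal model program, and the intersection theory of $64$ lines on an octic surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties in this paper are defined over $\BC$.

A singular elliptic Calabi--Yau fourfold may have many crepant resolutions. They have the same Hodge numbers, but their cup-products differ. In F-theory, four-dimensional physics is expected to depend only on the singular fourfold, although it is usually computed by intersecting divisors on a resolution. This led Jefferson--Taylor--Turner \cite{JTT} to conjecture that the lattice in which these computations take place, the \emph{vertical lattice}, does not depend on the resolution.

Theorem \ref{thm:main} shows that the conjecture is false, and that even the rank of the lattice varies. Theorem \ref{thm:intrinsic} gives a larger lattice for which the conjectured independence holds among flat resolutions.

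\subsection{Vertical cohomology}
Let $B$ be a nonsingular projective threefold. By a \emph{Weierstrass fourfold} we mean a generically smooth family of projective plane cubics $W\to B$ with affine equation
\[
y^2=x^3+g_2x^2+g_4x+g_6,\qquad g_i\in H^0(B,\omega_B^{-i}).
\]
Its dualizing sheaf is trivial. A \emph{resolution} of $W$ will always mean a projective crepant resolution $f\colon X\to W$. We call it \emph{flat} if all fibers of the induced morphism $\pi\colon X\to B$ are curves.

For a nonsingular projective fourfold $X$, the vertical lattice is the subgroup
\[
V(X):=\big\langle\, c_1(L)\cup c_1(L') : L,L'\in\mathrm{Pic}(X)\,\big\rangle\subset H^4(X,\BZ)/\mathrm{torsion},
\]
equipped with the intersection pairing. This pairing is nondegenerate by the Hodge--Riemann relations. Its Gram matrix is the reduced intersection matrix of \cite{JTT}.

\begin{conj}[\cite{JTT}]\label{conj}
If $X$ and $X'$ are resolutions of the same Weierstrass fourfold, then the lattices $V(X)$ and $V(X')$ are isometric.
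\end{conj}

To state our main result, choose sixteen linear forms $a_1,\dots,a_8,b_1,\dots,b_8$ on $\BP^3$, any four of which are linearly independent. Put
\[
a:=a_1\cdots a_8,\qquad b:=b_1\cdots b_8,
\]
and assume that the octic surface $S:=\{a=b\}$ is nonsingular. A general choice satisfies these conditions. Consider the Weierstrass fourfold
\begin{equation}\label{eq:W}
W\colon\quad y^2=x(x-a)(x-b)
\end{equation}
over $\BP^3$. Its Mordell--Weil group is finite, and its singular fibers in codimension $1$ are all of type $I_2$.

\begin{thm}\label{thm:main}
Every resolution of the fourfold \eqref{eq:W} is a flat elliptic Calabi--Yau fourfold of Picard number $19$. Moreover:
\begin{enumerate}
\item[(i)] an integer $r$ is the rank of $V(X)$ for some resolution $X$ if and only if
\[
19\leq r\leq 68;
\]
\item[(ii)] there are resolutions $X,X'$ such that $V(X)$ and $V(X')$ both have rank $22$, but the quadratic spaces $V(X)_\BQ$ and $V(X')_\BQ$ are not isometric.
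\end{enumerate}
In particular, Conjecture \ref{conj} is false.
\end{thm}

Here Calabi--Yau means that $\omega_X$ is trivial and $H^i(X,\CO_X)=0$ for $0<i<4$. Both statements concern $V(X)_\BQ$, so they are unaffected if $\mathrm{Pic}(X)$ is replaced by a subgroup of finite index in the definition of $V(X)$.

\begin{rmk}
Let $H$ be the hyperplane class of $\BP^3$. The linear constraints usually imposed on a vertical flux say that it is orthogonal to $H\cup H^2(X,\BQ)$. Our proof shows that the space of such fluxes has every dimension from $0$ to $49$ as $X$ runs through the resolutions of \eqref{eq:W}.
\end{rmk}

The variation in Theorem \ref{thm:main} comes from curves on a component of the discriminant. A rational section gives a second source of variation, which is visible in small Picard number.

\begin{prop}\label{prop:small}
There are elliptic Calabi--Yau fourfolds $X,X'$ of Picard number $3$, related by an ordinary flop over $\BP^3$, such that $V(X)$ has rank $5$ and $V(X')$ has rank at most $4$.
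\end{prop}

\subsection{The intrinsic lattice}
Now let $W\to B$ be any Weierstrass fourfold with a flat resolution $f\colon X\to W$. We describe two structures on the cohomology of $X$ which depend only on $W$.

The first comes from the perverse filtration of $\pi\colon X\to B$. For a flat family of curves it has three steps,
\[
P_0=\pi^*H^*(B,\BQ)\ \subset\ P_1=\ker \pi_*\ \subset\ P_2=H^*(X,\BQ),
\]
and the reader may take this as the definition. By the projection formula, the associated graded $\Gr^PH^*(X,\BQ)$ is a ring.

For the second, let $\Sigma\subset W$ be the closed set of points at which $W$ is not \'etale locally the product of $\BA^2$ and a surface with at worst Du Val singularities. Since $W$ has canonical singularities, we have $\dim\Sigma\leq 1$ by a theorem of Reid \cite{Reid}. A \emph{matter surface} of $X$ is a two-dimensional irreducible component of $f^{-1}(\Sigma)$. We define
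\[
\BV(X)\subset H^4(X,\BZ)/\mathrm{torsion}
\]
to be the lattice generated by $V(X)$ and the classes of the matter surfaces.

\begin{thm}\label{thm:intrinsic}
Let $X,X'$ be flat resolutions of a Weierstrass fourfold. The closure of the graph of $X\dashrightarrow X'$ induces an isometry $H^*(X,\BZ)\simeq H^*(X',\BZ)$ with the following properties.
\begin{enumerate}
\item[(i)] It induces an isomorphism of bigraded rings $\Gr^PH^*(X,\BQ)\simeq \Gr^PH^*(X',\BQ)$.
\item[(ii)] It carries $\BV(X)$ onto $\BV(X')$.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{conj} holds for two flat resolutions whenever the matter surfaces of each lie in its vertical lattice. For the fourfold \eqref{eq:W}, the lattice $\BV(X)$ has rank $68$, which is the largest rank in Theorem \ref{thm:main}; see Remark \ref{rmk:68}.

\subsection{Ideas of the proofs}
A product of two divisors lies in $P_2$. Under a change of flat resolution its image in $\Gr^P_2$ is preserved, while the product itself changes by a combination of matter surfaces, which lie in $P_1$. This proves Theorem \ref{thm:intrinsic}. To refute Conjecture \ref{conj}, we therefore look for matter surfaces which are products of divisors on one resolution and not on another.

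The octic $S$ contains the $64$ lines $\ell_{ij}=\{a_i=b_j=0\}$. Their primitive parts span a space of dimension $49$ in $H^2(S,\BQ)$, which embeds in $H^4(X,\BQ)$ through the exceptional divisor over $S$. Along $\ell_{ij}$ the fourfold $W$ has transversal singularity $\BC^3/(\BZ/2)^2$, which has four crepant resolutions. On the symmetric one, the three exceptional divisors have a common point. We show that in this case the product of the divisors over $\{a_i=0\}$ and $\{b_j=0\}$ contributes the class of $\ell_{ij}$ to $V(X)_\BQ$.

We first construct a resolution whose vertical lattice contains no contribution from the lines. We then use flops to pass to the symmetric local model along a prescribed set of lines.

\subsection{Relations to other work and further discussions}

\subsubsection{Vertical cohomology}
Before \cite{JTT}, Braun--Watari \cite{BW} studied the decomposition of $H^{2,2}$ into vertical, horizontal, and remaining parts. They gave arguments, relying partly on mirror symmetry, for its independence of the resolution. Theorem \ref{thm:main} shows that the vertical part, defined by the classical cup-product, does not have this property in general.

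The gauge algebra of \eqref{eq:W} is $\mathfrak{su}(2)^{\oplus 17}$, and our argument uses the intersections of different components of the discriminant. It does not contradict the computations of \cite{JTT} for particular models, and it leaves the following case open.

\begin{question}
Does Conjecture \ref{conj} hold if the gauge algebra is simple and the Mordell--Weil group is finite?
\end{question}

\subsubsection{Correspondences}
For ordinary flops, Lee--Lin--Wang \cite{LLW} proved that the graph closure induces an isomorphism of motives which preserves the Poincar\'e pairing but not the cup-product. Proposition \ref{prop:Gamma} below is the same kind of statement, proved by a dimension count familiar from semismall maps \cite{dCM}. The idea of removing the dependence on a birational model by passing to the associated graded of the perverse filtration is due to Bae--Maulik--Shen--Yin \cite{BMSY}, who carried it out for fine compactified Jacobians. Theorem \ref{thm:intrinsic}(i) is an elementary instance in relative dimension $1$.

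\subsubsection{The construction}
Weierstrass models of the form $y^2=x(x-a)(x-b)$ appear in the work of Aspinwall--Morrison \cite{AM}. Resolving a double cover by blowing up double loci of its branch divisor is a standard method; see \cite{CH}. The use of a local involution to show that flops preserve smoothness is due to Koll\'ar \cite{Kollar}.

\section{Flat resolutions}\label{sec:flat}

In this section $W\to B$ is an arbitrary Weierstrass fourfold which admits a resolution. We compare its flat resolutions and prove Theorem \ref{thm:intrinsic}.

\subsection{Where resolutions differ}
Two crepant resolutions of a variety are isomorphic in codimension $1$, since both extract exactly the divisors of discrepancy $0$. We identify their divisors by strict transform. The following lemma is well known.

\begin{lem}\label{lem:rigid}
Let $Y,Y'$ be crepant resolutions of a variety $U$, both projective over $U$. If a $\BQ$-divisor is relatively nef on $Y$ and relatively ample on $Y'$, then $Y\dashrightarrow Y'$ is an isomorphism.
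\end{lem}

\begin{proof}
By the negativity lemma \cite[Lemma 3.39]{KM}, the two pullbacks of the divisor to a common resolution agree. So every curve contracted in $Y$ is contracted in $Y'$, and $Y\dashrightarrow Y'$ is a morphism. A proper crepant birational morphism between nonsingular varieties is an isomorphism.
\end{proof}

\begin{lem}\label{lem:Sigma}
Any two resolutions of $W$ are isomorphic over $W\setminus\Sigma$.
\end{lem}

\begin{proof}
We work on an \'etale chart where $W$ is $T\times\BA^2$, with $T$ a Du Val singularity. Let $\widetilde T$ be the minimal resolution of $T$, and let $X$ be a resolution of $W$ with an ample divisor $D$. A crepant resolution in dimension $2$ is the minimal resolution, so $X$ agrees with $\widetilde T\times\BA^2$ over the generic point of the singular locus. The degrees of $D$ on the exceptional curves of $\widetilde T\times\BA^2$ are constant along $\BA^2$, hence positive. Now apply Lemma \ref{lem:rigid}.
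\end{proof}

\subsection{The graph correspondence}
Let $f\colon X\to W$ and $f'\colon X'\to W$ be flat resolutions. We write $\Gamma=\Gamma_{X,X'}\subset X\times_WX'$ for the closure of the graph of $X\dashrightarrow X'$.

\begin{prop}\label{prop:Gamma}
The map $\Gamma_*\colon H^*(X,\BZ)\to H^*(X',\BZ)$ has the following properties.
\begin{enumerate}
\item[(i)] It is an $H^*(B,\BZ)$-linear graded isometry. It sends $1$ to $1$, and a divisor to its strict transform.
\item[(ii)] For a closed subset $Z\subset W$, it sends the class of a cycle on $f^{-1}(Z)$ to the class of a cycle on $f'^{-1}(Z)$.
\item[(iii)] Suppose that $X\dashrightarrow X'$ is an isomorphism over $W\setminus Z$. For divisors $D_1,D_2$ on $X$ with strict transforms $D_1',D_2'$, the difference
\[
\Gamma_*(D_1\cup D_2)-D_1'\cup D_2'
\]
is the class of a $2$-cycle on $f'^{-1}(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use refined intersection products \cite[Chapter 8]{Fulton}, which keep track of supports and commute with restriction to open subsets of $W$.

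Let $X''$ be a third flat resolution. The composition $\Gamma_{X',X''}\circ\Gamma_{X,X'}$ is represented by a class in $\mathrm{CH}_4(X\times_WX'')$. By Lemma \ref{lem:Sigma}, it agrees with $\Gamma_{X,X''}$ over $W\setminus\Sigma$. The fibers of a flat resolution over $W$ have dimension at most $1$, so the part of $X\times_WX''$ over $\Sigma$ has dimension at most $3$. Hence
\[
\Gamma_{X',X''}\circ\Gamma_{X,X'}=\Gamma_{X,X''}.
\]
Taking $X''=X$, and then exchanging $X$ and $X'$, we see that the transpose of $\Gamma$ is its inverse. So $\Gamma_*$ is an isometry. It is $H^*(B,\BZ)$-linear because $\Gamma\subset X\times_BX'$, and (ii) holds because $\Gamma\subset X\times_WX'$.

In the situation of (iii), the action of $\Gamma$ on Chow groups restricts to the identity over $W\setminus Z$. The excision sequence for $f'^{-1}(Z)\subset X'$ gives (iii). Applied with $Z=\Sigma$, it also gives the second sentence of (i), since $\dim f'^{-1}(\Sigma)\leq 2$.
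\end{proof}

\subsection{Proof of Theorem \ref{thm:intrinsic}}
By Proposition \ref{prop:Gamma}(i) we have $\Gamma_*\pi^*=\pi'^*$, and by adjunction $\pi'_*\Gamma_*=\pi_*$. So $\Gamma_*$ identifies the two filtrations. For $\xi,\xi'\in H^*(X,\BQ)$ and $\eta\in H^*(B,\BQ)$, the same proposition gives
\[
\int_{X'}\Gamma_*\xi\cup\Gamma_*\xi'\cup\pi'^*\eta=\int_X\xi\cup\xi'\cup\pi^*\eta .
\]
By Poincar\'e duality on $B$, the class $\Gamma_*(\xi\cup\xi')-\Gamma_*\xi\cup\Gamma_*\xi'$ lies in $P_1$. It vanishes if $\xi$ or $\xi'$ lies in $P_0$. This proves (i).

Parts (ii) and (iii) of Proposition \ref{prop:Gamma} with $Z=\Sigma$ give $\Gamma_*\BV(X)\subset\BV(X')$. The inverse correspondence gives the opposite inclusion, which proves (ii). \qed

\section{Dependence on the resolution}\label{sec:dep}

In Sections \ref{sec:model}--\ref{sec:proof} we prove Theorem \ref{thm:main}, and $W$ denotes the fourfold \eqref{eq:W}. Proposition \ref{prop:small} is proved in Section \ref{sec:small}.

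\subsection{The Weierstrass model}\label{sec:model}
We list the linear forms as
\[
(f_1,\dots,f_{16}):=(a_1,\dots,a_8,b_1,\dots,b_8).
\]
At most three of them vanish at any point of $\BP^3$. The base locus of the pencil $S_t=\{a=tb\}$ is the union of the lines $\ell_{ij}=\{a_i=b_j=0\}$, and at most two of these lines pass through any point. At a base point, either exactly one of $da,db$ is nonzero, or the two are linearly independent. By Bertini's theorem a general $S_t$ is nonsingular. In particular, our assumption on $S$ can be achieved by rescaling $b_1$.

Let $Y_0\to\BP^3$ be the $\BP^1$-bundle compactifying the total space of $\CO(8)$, with fiber coordinate $x$. It has four sections $R_0,R_a,R_b,R_\infty$, given by $x=0,a,b,\infty$. The fourfold $W$ is the double cover of $Y_0$ branched along
\[
R:=R_0+R_a+R_b+R_\infty\in|-2K_{Y_0}|.
\]
We write $\iota$ for the covering involution $y\mapsto -y$.

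The singular locus of $W$ is the union of the pairwise intersections of these sections. It consists of $17$ surfaces, which map isomorphically onto the planes $\{a_i=0\}$, the planes $\{b_j=0\}$, and $S$. Away from the $120$ lines $\{f_k=f_l=0\}$, each of them is a locally trivial family of $A_1$-singularities. So $\Sigma$ lies over these lines.

\begin{lem}\label{lem:MW}
Every rational section of $W\to\BP^3$ is $2$-torsion.
\end{lem}

\begin{proof}
Suppose that $(x,y)$ is a rational section with $y\neq 0$. For general $t$ it restricts to a rational section over the nonsingular surface $S_t$, still with $y\neq0$. Let $T\to S_t$ be the double cover $w^2=b$. Its branch curve $\sum\ell_{ij}$ is reduced and nodal, so $T$ is irreducible with only nodes as singularities. Moreover
\[
H^1(T,\CO_T)=H^1(S_t,\CO_{S_t})\oplus H^1(S_t,\CO_{S_t}(-4))=0 .
\]
Hence every rational map from $T$ to an elliptic curve is constant. We apply this to the map $(u,v)=(x/w^2,y/w^3)$ to the curve $v^2=u(u-t)(u-1)$. The function $y/w^3$ is nonzero and changes sign under $w\mapsto-w$, a contradiction.
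\end{proof}

\subsection{A reference resolution}\label{sec:ref}
We keep the names $R_0,R_a,R_b,R_\infty$ for strict transforms. For $1\leq k\leq16$, let $Y_k$ be the blow-up of $Y_{k-1}$ along the plane $R_0\cap\{f_k=0\}$. The center is a divisor in $R_0$, so $R_0$ remains a section at each step.

\begin{lem}\label{lem:branch}
On $Y_{16}$, the divisors $R_0,R_a,R_b,R_\infty$ are nonsingular and $R_a$ is a section. They are pairwise disjoint, except that $R_a$ and $R_b$ meet transversally along a surface which maps isomorphically onto $S$.
\end{lem}

\begin{proof}
We work over an open set $O\subset\BP^3$ on which $\CO(1)$ is trivialized. By induction on $k$, the function $x_k:=x/(f_1\cdots f_k)$ is a morphism from $Y_k$ to $\BP^1$, the open set $\{x_k\neq\infty\}\subset Y_k$ is $O\times\BA^1$, and $R_0=\{x_k=0\}$ on $Y_k$. Thus $Y_{16}$ is covered by the two open sets $\{x_0\neq0\}$ and $\{x_{16}\neq\infty\}$, each isomorphic to $O\times\BA^1$, together with
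\[
U_k:=\{x_{k-1}\neq\infty,\ x_k\neq0\}=\{uv=f_k\}\subset O\times\BA^2,\qquad 1\leq k\leq16,
\]
where $u=x_{k-1}$ and $v=1/x_k$.

We have $R_0=\{x_{16}=0\}$, $R_a=\{x_8=1\}$, and $R_\infty=\{x_0=\infty\}$. These are pairwise disjoint sections. After removing common factors, the equation $x=b$ becomes
\begin{align*}
b\cdot x_0^{-1}&=1&&\text{on }\{x_0\neq0\},\\
a_1\cdots a_{i-1}\,u&=b&&\text{on }U_i,\quad 1\leq i\leq8,\\
a&=v\,b_{j+1}\cdots b_8&&\text{on }U_{8+j},\quad 1\leq j\leq 8,\\
a\,x_{16}&=1&&\text{on }\{x_{16}\neq\infty\}.
\end{align*}
Where the two sides are nonzero, each equation defines a graph over an open subset of $O$. Consider a point of $U_k$ where both sides vanish. The vanishing factors form part of a system of local coordinates. There are at most three of them, because the vanishing of $u$ or $v$ forces that of $f_k$. So one side has exactly one vanishing factor, and this factor does not occur on the other side. It follows that the equations define a nonsingular hypersurface, and that the locus where both sides vanish is nowhere dense in it. Hence this hypersurface is $R_b$.

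The first and last equations show that $R_b$ misses $R_\infty$ and $R_0$. On the neighborhood $\{x_8\neq0,\infty\}=O\times\mathbb{G}_m$ of $R_a$, we have $R_b=\{ax_8=b\}$. So the scheme $R_a\cap R_b$ is isomorphic to the nonsingular surface $S$.
\end{proof}

Let $Y$ be the blow-up of $Y_{16}$ along $R_a\cap R_b$. In each of the $17$ blow-ups, the center has codimension $2$ and the branch divisor has multiplicity $2$ along it. So the strict transform of $R$ on $Y$ is a nonsingular member of $|-2K_Y|$, and it is the branch divisor of the normalization
\[
q\colon X^\circ\to Y
\]
of $Y$ in the function field of $W$. Therefore $X^\circ$ is a resolution of $W$. It is flat, because each center embeds in $\BP^3$.

By flatness, each exceptional divisor of $X^\circ\to W$ dominates one of the $17$ singular surfaces, and there is one over each. We denote by $E_i$, $F_j$, and $G$ the exceptional divisors over $\{a_i=0\}$, $\{b_j=0\}$, and $S$, on $X^\circ$ and on every other resolution. Since $F_j$ lies over $\{x_8=0\}$ and $G$ lies over $\{x_8=1\}$, we have
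\begin{equation}\label{eq:disjoint}
F_j\cap G=\emptyset\quad\text{on }X^\circ .
\end{equation}

The singularities of $W$ are canonical, hence rational. So every resolution $X$ satisfies
\[
H^i(X,\CO_X)=H^i(W,\CO_W)=H^i(\BP^3,\CO)\oplus H^{i-1}(\BP^3,\CO(-4)),
\]
and is a Calabi--Yau fourfold.

\subsection{Cohomology of the reference resolution}\label{sec:coh}
Through $q^*$ we identify $H^*(Y,\BQ)$ with the invariant part $H^*(X^\circ,\BQ)^\iota$. The intersection pairing of $X^\circ$ is twice that of $Y$.

Let $\jmath\colon\overline G\hookrightarrow Y$ be the last exceptional divisor, so that $q^*\overline G=G$, and let $p\colon\overline G\to S$ be its $\BP^1$-bundle structure. Consider the maps
\[
e:=\jmath_*p^*\colon H^2(S,\BQ)\to H^4(Y,\BQ),\qquad \rho:=p_*\jmath^*\colon H^4(Y,\BQ)\to H^2(S,\BQ).
\]
They are adjoint, and $\rho\circ e=-\mathrm{id}$. Let $H^2(S)_0\subset H^2(S,\BQ)$ be the orthogonal complement of $H$. We write $\rho_0$ for the composition of $\rho$ with the orthogonal projection to $H^2(S)_0$, and we put
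\[
U:=H\cup H^2(X^\circ,\BQ).
\]

\begin{prop}\label{prop:coh}
The following hold.
\begin{enumerate}
\item[(i)] The classes of $H$, the zero section $\sigma$, and the $17$ exceptional divisors form a basis of $H^2(X^\circ,\BQ)$. In particular, $\iota$ acts trivially on this space.
\item[(ii)] The space $U$ is nondegenerate of dimension $19$, and $U=V(X^\circ)_\BQ=\ker\rho_0$.
\item[(iii)] There is an orthogonal decomposition
\[
H^4(X^\circ,\BQ)^\iota=U\oplus e\big(H^2(S)_0\big),
\]
and $\int_{X^\circ}e(\eta)\cup e(\eta')=-2\int_S\eta\cup\eta'$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $H^2(\CO_{X^\circ})=0$, the space $H^2(X^\circ,\BQ)$ is spanned by divisors. The fibers of $W\to\BP^3$ are integral, so a divisor which does not dominate $\BP^3$ is equivalent to a combination of $H$ and the exceptional divisors. By Lemma \ref{lem:MW}, the Picard group of the generic fiber is rationally generated by $\sigma$. Hence the $19$ classes in (i) span $H^2(X^\circ,\BQ)$.

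The form $(D,D')\mapsto D\cdot D'\cdot H^2$ is computed on the elliptic surface over a general line in $\BP^3$. On the $19$ classes its matrix is
\[
\begin{pmatrix}0&1\\1&-4\end{pmatrix}\oplus(-2)^{\oplus16}\oplus(-16),
\]
which is nondegenerate. This proves (i) and the first assertion of (ii).

The center $S$ of the last blow-up lies in $R_a\simeq\BP^3$. So every divisor class on $Y_{16}$ restricts to a multiple of $H$ on $S$. For two such classes $D,D'$ we have
\[
\rho(D\cup D')=0,\qquad\rho(D\cup\overline G)=-D|_S,\qquad\rho(\overline G\cup\overline G)=-(R_a+R_b)|_S,
\]
where $R_a,R_b$ are taken on $Y_{16}$. Together with (i), this gives
\[
U\subset V(X^\circ)_\BQ\subset\ker\rho_0 .
\]
The blow-up formula gives $b_4(Y)=2+16+b_2(S)$. Since $\rho_0$ is surjective, its kernel has dimension $19$, and (ii) follows. Part (iii) follows from (ii), the adjointness of $e$ and $\rho$, and the identity $\rho\circ e=-\mathrm{id}$.
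\end{proof}

Let $\lb_{ij}:=\ell_{ij}-\frac18H\in H^2(S)_0$ be the primitive part of the class of $\ell_{ij}$.

\begin{lem}\label{lem:lines}
We have
\begin{equation}\label{eq:gram}
\int_{X^\circ}e(\lb_{ij})\cup e(\lb_{kl})=\frac14\,(8\delta_{ik}-1)(8\delta_{jl}-1).
\end{equation}
The $64$ classes $\lb_{ij}$ span a space of dimension $49$, and those with $i,j\leq7$ form a basis of it.
\end{lem}

\begin{proof}
Adjunction on $S$ gives $\ell_{ij}^2=-6$. Two distinct lines $\ell_{ij},\ell_{kl}$ meet if and only if $i=k$ or $j=l$. Thus $\ell_{ij}\cdot\ell_{kl}=\delta_{ik}+\delta_{jl}-8\delta_{ik}\delta_{jl}$. Subtracting $\frac18$ and multiplying by $-2$ gives \eqref{eq:gram}.

Each sum $\sum_i\ell_{ij}$ or $\sum_j\ell_{ij}$ is a plane section of $S$, so the classes with $i,j\leq7$ span. They are independent because the matrix $(8\delta_{ik}-1)_{1\leq i,k\leq7}$ is positive definite.
\end{proof}

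\begin{lem}\label{lem:support}
Let $L\subset\BP^3$ be a finite union of lines. Suppose that $\xi\in H^4(X^\circ,\BQ)^\iota$ is the class of a $2$-cycle lying over $L$. Then $\rho(\xi)$ is a linear combination of the classes of those lines of $L$ which are contained in $S$.
\end{lem}

\begin{proof}
As a class on $Y$, we have $\xi=\frac12q_*\xi$, and this is represented by a $2$-cycle over $L$. Its intersection with the Cartier divisor $\overline G$ is represented by a $1$-cycle on $p^{-1}(L\cap S)$. Now push forward by $p$.
\end{proof}

\subsection{Flops}\label{sec:flops}
We next produce the other resolutions of $W$. For a tuple $\zeta=(\alpha_i,\beta_j,\gamma)\in\BQ_{>0}^{17}$, set
\[
D_\zeta:=-\sum_i\alpha_iE_i-\sum_j\beta_jF_j-\gamma G .
\]
This divisor has positive degree on the exceptional curve over a general point of each singular surface of $W$.

\begin{prop}\label{prop:mmp}
For every $\zeta\in\BQ_{>0}^{17}$, there is a flat resolution of $W$ on which $D_\zeta$ is nef over $W$.
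\end{prop}

\begin{proof}
Since $X^\circ\to W$ is birational, $D_\zeta$ is $\BQ$-linearly equivalent over $W$ to an effective $\BQ$-divisor $\Delta$. For small $\epsilon>0$ the pair $(X^\circ,\epsilon\Delta)$ is klt, and $\Delta$ is big over $W$. By \cite{BCHM}, its minimal model program with scaling over $W$ exists and ends with a model on which $D_\zeta$ is nef over $W$. It suffices to show that each step takes a flat resolution $X$ to a flat resolution.

Let $g\colon X\to Z$ be the extremal contraction of such a step. If $g$ contracted a divisor, it would contract the general exceptional curve over one of the singular surfaces, on which $D_\zeta$ is positive. So $g$ is small. Write $D$ for a sufficiently divisible positive multiple of $g_*D_\zeta$. Then $X$ and its flop are
\[
X=\mathrm{Proj}_Z\bigoplus_{m\geq0}\CO_Z(-mD),\qquad X^+=\mathrm{Proj}_Z\bigoplus_{m\geq0}\CO_Z(mD).
\]

We claim that every point $z\in Z$ is at worst a hypersurface double point. Let $t\in\BP^3$ be its image, and let $L$ be a general line through $t$. One of $a,b$ vanishes to order at most $1$ at $t$ along $L$. So the Weierstrass equation over $L$ is minimal at $t$, and after shrinking $L$ the surface $W_L$ has at worst Du Val singularities. The variety $Z$ is crepant over $W$, hence canonical and Gorenstein, and its fibers over $\BP^3$ are curves. Therefore $Z_L$ is an integral Gorenstein surface, birational to $W_L$. By adjunction its dualizing sheaf is the pullback of that of $W_L$. A component of the conductor on the normalization of $Z_L$ would have negative discrepancy over $W_L$, which is impossible. So $Z_L$ is normal and crepant over $W_L$, and it has at worst Du Val singularities. Since $Z_L$ is cut out in $Z$ by a regular sequence, the claim follows.

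We conclude by the argument of \cite{Kollar}. The analytic germ $(Z,z)$ is a double cover of a nonsingular germ. If $\tau$ is the covering involution, then $D+\tau^*D$ is principal. So $\tau$ exchanges the two graded algebras above, and it lifts to an isomorphism between $X$ and $X^+$ over a neighborhood of $z$. In particular $X^+$ is nonsingular, and the fibers of $X$ and $X^+$ over each point of $Z$ have the same dimension. It follows that the fibers of $X^+\to\BP^3$ are curves.
\end{proof}

\begin{cor}\label{cor:flat}
Every resolution $X$ of $W$ is flat. The involution $\iota$ lifts to an automorphism of $X$ which acts trivially on $H^2(X,\BQ)$.
\end{cor}

\begin{proof}
The divisors $H$ and $\sigma$ are pulled back from $W$. By Proposition \ref{prop:coh}(i), an ample divisor on $X$ is therefore equivalent over $W$ to $D_\zeta$ for some $\zeta\in\BQ^{17}$. Its degrees on the general exceptional curves are $2\alpha_i,2\beta_j,2\gamma$, so $\zeta\in\BQ^{17}_{>0}$. By Lemma \ref{lem:rigid}, $X$ is the flat resolution given by Proposition \ref{prop:mmp}. Since $\iota$ preserves $D_\zeta$, the same lemma shows that $\iota$ lifts to $X$. It fixes the $19$ divisors which span $H^2(X,\BQ)$.
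\end{proof}

\subsection{Local models}\label{sec:local}
Over a general point of $\ell_{ij}$, the functions $x$, $x-a$, $x-b$ form part of a system of local coordinates on $Y_0$. So near the singular point of this fiber, $W$ is \'etale locally the product of $\BA^1$ and the toric threefold
\[
\{y^2=z_0z_1z_2\}\simeq\BC^3/(\BZ/2)^2,\qquad (z_0,z_1,z_2)=(x,x-a,x-b).
\]
Its cone is the cone over a triangle with vertices $v_0,v_1,v_2$. The divisors $E_i,F_j,G$ correspond to the midpoints
\[
m_E=\tfrac12(v_0+v_1),\qquad m_F=\tfrac12(v_0+v_2),\qquad m_G=\tfrac12(v_1+v_2).
\]
We use two of the four unimodular triangulations.

\medskip
\noindent{\bf The symmetric model.} The interior edges are $m_Em_F$, $m_Em_G$, $m_Fm_G$. From the relation $v_0+m_G=m_E+m_F$ and its permutations, the degrees of $D_\zeta$ on the three compact toric curves are
\[
\alpha_i+\beta_j-\gamma,\qquad \alpha_i+\gamma-\beta_j,\qquad \beta_j+\gamma-\alpha_i .
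\]
In the threefold, the divisors $E_i,F_j,G$ meet transversally in one point.

\medskip
\noindent{\bf The reference model.} The interior edges are $m_Em_F$, $m_Em_G$, $m_Ev_2$, and the degrees of $D_\zeta$ are
\[
2\beta_j,\qquad 2\gamma,\qquad \alpha_i-\beta_j-\gamma .
\]

\medskip
The other two triangulations are obtained from the reference model by symmetry. A general $D_\zeta$ is relatively ample on exactly one of the four models, so by Lemma \ref{lem:rigid} every resolution of $W$ restricts to one of them. The reference model is the only one in which $F_j$ and $G$ are disjoint. By \eqref{eq:disjoint}, it is the model of $X^\circ$ along every $\ell_{ij}$.

Now let $\lambda=(\lambda_1,\dots,\lambda_8)$ be a tuple of integers with $0\leq\lambda_i\leq8$, and take
\[
\alpha_i=40-\lambda_i-\tfrac12,\qquad\beta_j=20-j,\qquad\gamma=20 .
\]
Let $X_\lambda$ be a resolution given by Proposition \ref{prop:mmp} for this $\zeta$. We have $\alpha_i>\gamma>\beta_j>0$ and
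\[
\beta_j+\gamma-\alpha_i=\lambda_i-j+\tfrac12 .
\]
Applying Lemma \ref{lem:rigid} on the \'etale chart, we obtain the following.

\begin{lem}\label{lem:type}
Over a general point of $\ell_{ij}$, the resolution $X_\lambda$ is the symmetric model if $j\leq\lambda_i$, and it agrees with $X^\circ$ if $j>\lambda_i$. \qed
\end{lem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The first sentence of the theorem follows from Section \ref{sec:ref}, Proposition \ref{prop:coh}(i), and Corollary \ref{cor:flat}. For a resolution $X$, we write $\Gamma=\Gamma_{X,X^\circ}$. This correspondence commutes with $\iota$. By Corollary \ref{cor:flat} and Proposition \ref{prop:Gamma}(i), we have
\[
U\subset\Gamma_*V(X)_\BQ\subset H^4(X^\circ,\BQ)^\iota .
\]
Proposition \ref{prop:coh} then gives an orthogonal decomposition
\begin{equation}\label{eq:split}
V(X)_\BQ\simeq U\oplus e\big(N(X)\big),\qquad N(X):=\rho_0\big(\Gamma_*V(X)_\BQ\big)\subset H^2(S)_0 .
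\end{equation}

\begin{prop}\label{prop:N}
For every resolution $X$, the space $N(X)$ is contained in the span of the classes $\lb_{ij}$. Moreover
\[
N(X_\lambda)=\big\langle\,\lb_{ij} : j\leq\lambda_i\,\big\rangle .
\]
\end{prop}

\begin{proof}
Let $L$ be the union of those lines $\{f_k=f_l=0\}$ over whose general point $X$ and $X^\circ$ differ. By Lemma \ref{lem:Sigma}, the two resolutions agree away from $L$ and finitely many other points of $\BP^3$. The fibers over these points are curves, so they carry no $2$-cycles. For divisors $D_1,D_2$ on $X$ with strict transforms $D_1^\circ,D_2^\circ$, Proposition \ref{prop:Gamma}(iii) therefore gives
\[
\Gamma_*(D_1\cup D_2)=D_1^\circ\cup D_2^\circ+\xi,
\]
where $\xi$ is the class of a $2$-cycle over $L$. The class $\xi$ is $\iota$-invariant because the other two terms are. We have $\rho_0(D_1^\circ\cup D_2^\circ)=0$ by Proposition \ref{prop:coh}(ii). Among the lines $\{f_k=f_l=0\}$, only the $\ell_{ij}$ lie in $S$. So Lemma \ref{lem:support} yields
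\[
N(X)\subset\big\langle\,\lb_{ij} : \ell_{ij}\subset L\,\big\rangle .
\]
This proves the first assertion and, by Lemma \ref{lem:type}, one inclusion in the second.

For the other inclusion, let $X=X_\lambda$ and $j\leq\lambda_i$. The cycle $E_i\cdot F_j$ lies over $\ell_{ij}$. By Proposition \ref{prop:Gamma}(ii) and Lemma \ref{lem:support},
\[
\rho\big(\Gamma_*(E_i\cup F_j)\big)=c\,\ell_{ij}
\]
for some $c\in\BQ$. We intersect with $H$ on $S$ and apply Proposition \ref{prop:Gamma}(i):
\[
2c=\int_{X^\circ}\Gamma_*(E_i\cup F_j)\cup G\cup H=\int_{X_\lambda}E_i\cup F_j\cup G\cup H .
\]
A general plane meets $\ell_{ij}$ transversally in one general point, and over this point $X_\lambda$ is the symmetric model. So the last integral equals $1$. Hence $c\neq0$ and $\lb_{ij}\in N(X_\lambda)$.
\end{proof}

By \eqref{eq:split}, Proposition \ref{prop:N}, and Lemma \ref{lem:lines}, the rank of $V(X)$ lies between $19$ and $19+49=68$. If $\lambda_8=0$ and $\lambda_i\leq7$ for all $i$, the same results give
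\[
\operatorname{rank}V(X_\lambda)=19+\lambda_1+\cdots+\lambda_7 .
\]
This takes every value from $19$ to $68$, which proves (i).

For (ii), take $\lambda=(3,0,\dots,0)$ and $\lambda'=(2,1,0,\dots,0)$. Both vertical lattices have rank $22$. By \eqref{eq:gram}, the second summands in \eqref{eq:split} have Gram matrices
\[
\frac14\begin{pmatrix}49&-7&-7\\-7&49&-7\\-7&-7&49\end{pmatrix}
\qquad\text{and}\qquad
\frac14\begin{pmatrix}49&-7&-7\\-7&49&1\\-7&1&49\end{pmatrix},
\]
with determinants $1715=35\cdot7^2$ and $1764=42^2$. The first summand $U$ is the same in both cases. So the discriminants of $V(X_\lambda)_\BQ$ and $V(X_{\lambda'})_\BQ$ differ by the nontrivial class of $35$ in $\BQ^\times/(\BQ^\times)^2$, and these spaces are not isometric. \qed

\begin{rmk}\label{rmk:68}
Every matter surface of $X^\circ$ is preserved by $\iota$. Over $\ell_{ij}$ this holds because $\iota$ acts on the local model as an element of the torus. Over a general point of $\{a_i=a_{i'}=0\}$, the exceptional fiber is a chain of three curves. The involution preserves the middle curve and exchanges the two ends, on which $y/x=\pm\sqrt{-b}$. Since $b$ has simple zeros on this line, the two ends sweep out a single irreducible surface. The lines $\{b_j=b_{j'}=0\}$ are treated in the same way.

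By Lemma \ref{lem:support}, the space $\BV(X^\circ)_\BQ$ is therefore contained in $U\oplus e\langle\lb_{ij}\rangle$. Theorem \ref{thm:intrinsic}(ii) and Proposition \ref{prop:N} show that equality holds. So the intrinsic lattice has rank $68$, and it contains $V(X_\lambda)$ with finite index when $\lambda=(8,\dots,8)$.
\end{rmk}

\subsection{Proof of Proposition \ref{prop:small}}\label{sec:small}
Let $Q$ be the blow-up of $\BP^3$ at a point, with hyperplane class $h$ and exceptional divisor $E$. On $Q\times\BP^3$, the class $2h-E+2H$ is very ample and equals half of the anticanonical class. Let $X$ be the intersection of two general divisors in this class. It is a Calabi--Yau fourfold, and the general fiber of $X\to\BP^3$ is the strict transform of an elliptic quartic curve through the chosen point.

By the Lefschetz hyperplane theorem, $\mathrm{Pic}(X)$ is freely generated by $h$, $H$, and $\sigma:=X\cap(E\times\BP^3)$, and $H^4(Q\times\BP^3,\BQ)$ injects into $H^4(X,\BQ)$. The source of this injection has dimension $5$ and is spanned by products of divisors. So $V(X)$ has rank $5$.

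The divisor $\sigma\subset\BP^2\times\BP^3$ is a general complete intersection of two divisors of bidegree $(1,2)$. It is the blow-up of $\BP^3$ along the nonsingular curve on which a general $2\times3$ matrix of quadrics has rank $1$. In particular, it is a rational section. Let $T\subset\sigma$ be the exceptional ruled surface. The curves contracted by $X\to\BP^3\times\BP^3$ are exactly the rulings of $T$. Both $N_{T/\sigma}$ and $\CO_X(\sigma)$ have degree $-1$ on a ruling, so $N_{T/X}$ restricts to $\CO(-1)^{\oplus2}$ on it. Hence $X$ has a projective ordinary flop $X'$ along $T$, obtained by blowing up $T$ and contracting the other ruling of the exceptional divisor \cite[Section 1]{LLW}. This flop takes place over $\BP^3\times\BP^3$.

The induced morphism from $\sigma$ to its strict transform $\sigma'\subset X'$ is birational and contracts the rulings of $T$. So every divisor class $D$ on $X'$ pulls back to a multiple of $H$ on $\sigma$. By the projection formula, $D\cup\sigma'$ is a multiple of $H\cup\sigma'$. Since $\mathrm{Pic}(X')$ is generated by $h,H,\sigma'$, the lattice $V(X')$ is generated by the four classes
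\[
h^2,\qquad h\cup H,\qquad H^2,\qquad H\cup\sigma' .
\]
This proves the proposition. \qed

\begin{thebibliography}{99}

\bibitem{AM} P. S. Aspinwall and D. R. Morrison, \emph{Non-simply-connected gauge groups and rational points on elliptic curves}, J. High Energy Phys. 07 (1998), 012.

\bibitem{BMSY} Y. Bae, D. Maulik, J. Shen, and Q. Yin, \emph{The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves}, preprint, 2025.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{BW} A. P. Braun and T. Watari, \emph{The vertical, the horizontal and the rest: anatomy of the middle cohomology of Calabi--Yau fourfolds and F-theory applications}, J. High Energy Phys. 01 (2015), 047; arXiv:1408.6167.

\bibitem{dCM} M. A. de Cataldo and L. Migliorini, \emph{The Chow motive of semismall resolutions}, Math. Res. Lett. 11 (2004), 151--170.

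\bibitem{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. 50 (2007), 486--503.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{JTT} P. Jefferson, W. Taylor, and A. P. Turner, \emph{Chiral matter multiplicities and resolution-independent triple intersection numbers in 4D F-theory models}, Comm. Math. Phys. 404 (2023).

\bibitem{Kollar} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LLW} Y.-P. Lee, H.-W. Lin, and C.-L. Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. 172 (2010), 243--290.

\bibitem{Reid} M. Reid, \emph{Canonical $3$-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 273--310.

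\end{thebibliography}
\end{document}
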